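\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def \gbar {{\bar g}}
\def \su {{\mathcal{SU}}}
\def \dec {{\mathrm{dec}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generators of the ring of generalized theta functions]{Vafa-Intriligator sums in large rank and generators of the ring of generalized theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the Verlinde numbers, written as Vafa-Intriligator sums, when the rank $r$ and the level $k$ grow together. The estimates are uniform in the genus and the degree. It follows that for large $r$, on every curve of genus at least two, the ring of $SL_r$ theta functions needs a new generator in each level up to $\sqrt 2\,r-1$. In particular, projective normality cannot begin before level about $r/\sqrt 2$. The same method shows that products of $j$ theta functions of level $k$ fail to span until $jk^2$ is about $r^2$. We do not prove the converse surjectivity statements. We end with an application to the locus of strictly semistable bundles.
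\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the multiplication of generalized theta functions on a smooth complex projective curve $C$ of genus $g\geq 2$. We set $\gbar=g-1$.

Let $\su(r,d)$ be the moduli space of semistable bundles of rank $r\geq 2$ with a fixed determinant of degree $d$, and let $h=\gcd(r,d)$. Its Picard group is generated by an ample line bundle $\Theta$ \cite{DN}. The {\it level} of $\Theta^m$ is the integer $k=mr/h$, and by a level we always mean an integer of this form. We grade the ring of theta functions by level,
$$R=\bigoplus_k R_k,\qquad R_k=H^0(\su(r,d),\Theta^m),\qquad v(k)=\dim R_k,$$
and we write $R_k^{\dec}=\sum_{0<a<k}R_a\cdot R_{k-a}$. Thus $R$ has a minimal generator in level $k$ exactly when $R_k^{\dec}\neq R_k$.

The spaces $R_k$ are well understood, in good part through the Quot scheme. Marian and Oprea proved the Vafa-Intriligator formula by virtual localization in \cite{MO1}, and went on to compute the Verlinde numbers from it \cite{MO2}. Strange duality \cite{Bel}, \cite{MO3} then identifies the dual of $R_k$. Much less is known about the product. For abelian varieties, the third power of any ample line bundle is normally generated \cite{K}, and one would like to know what takes the place of the number $3$ for $\su(r,d)$. We show that the required level is asymptotically at least $r/\sqrt 2$.

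The argument rests on an estimate for the Vafa-Intriligator sums. Let $N=r+k$, and set
$$W(r,k)=\prod_{i=1}^{r}\prod_{j=1}^{k}2\sin\frac{\pi(i+j-1)}{N},\qquad
\Phi(r,k)=\frac{N^2}{\pi^2}\sum_{n\geq 1}\frac{\sin^2(\pi n r/N)}{n^3}.$$

\begin{theorem}\label{asym}
Fix $A\geq 1$. As $r\to\infty$ with $A^{-1}\leq k/r\leq A$, we have
$$v(k)=(1+o(1))\cdot r\left(\frac{r}{N}\,W(r,k)\right)^{\gbar}
\quad\text{and}\quad
\log v(k)=\gbar\,\big(\Phi(r,k)+O(\log r)\big),$$
uniformly in $g\geq 2$ and in $d$.
\end{theorem}

The function $\Phi$ is familiar as the planar free energy of Chern-Simons theory on $S^3$, up to normalization \cite{Pe}, \cite{GV}. The work lies in showing that the remaining terms of the sum, of which there are exponentially many, are negligible even in genus $2$. For the Witten zeta function, which corresponds to $k=\infty$, the analogous fact is proved in \cite{GLM}.

The function $\Phi$ is homogeneous of degree $2$, and it is symmetric, reflecting level-rank duality. These two properties give
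$$\Phi(r,jk)=j\,\Phi(r,k)\quad\text{when}\quad jk^2=r^2,$$
which is the source of all the thresholds below. Our main result is the following.

\begin{theorem}\label{gens}
For each $\epsilon>0$ there are constants $r_0$ and $\gamma>0$ such that the following holds for all $r\geq r_0$, on every curve of genus $g\geq 2$.
\begin{enumerate}
\item[(i)] For any degree $d$, and any level $k$ with $\epsilon r\leq k\leq \sqrt2\,r-1$,
$$\dim R_k^{\dec}\leq e^{-\gamma \gbar r}\dim R_k.$$
\item[(ii)] For $d=0$, the ring $R$ has a minimal generator in every level $1\leq k\leq \sqrt 2\,r-1$.
\end{enumerate}
\end{theorem}

Thus in the range (i) almost all theta functions are new generators. Applying (ii) in level $2k$, and (i) in level $r$, we obtain

\begin{corollary}
Let $r$ be sufficiently large, independently of the curve. On $\su(r,0)$, the line bundle $\Theta^k$ is not normally generated for $1\leq k\leq r/\sqrt2-1/2$. On $\su(r,d)$, the line bundle $\Theta$ is not normally generated if $\gcd(r,d)>1$.
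\end{corollary}

Below this threshold, the failure persists for products of many factors.

\begin{theorem}\label{jnormal}
There is an absolute constant $c$ with the following property. If $k\geq c$, $j\geq 2$ and $j(k+c)^2\leq r^2$, then on every curve of genus $g\geq 2$ the map
$$\mathrm{Sym}^jH^0(\su(r,0),\Theta^k)\to H^0(\su(r,0),\Theta^{jk})$$
is not surjective.
\end{theorem}

Earlier results on multiplication are mostly in low rank. In rank $2$, Beauville \cite{Be} compared Verlinde numbers and showed that $\mathrm{Sym}^2R_1\to R_2$ is bijective for $d=0$ exactly when $C$ has no vanishing thetanull. Abe \cite{A} proved projective normality in rank $2$ for the generic curve. Manon bounded the levels of generators on generic curves for $SL_2$ \cite{Ma1}, and for $SL_3$ in low genus \cite{Ma2}. In arbitrary rank there are effective bounds for very ampleness \cite{EP}, and linear bounds for global generation \cite{lin}. Popa \cite{Po} reduced surjectivity in levels $k\geq 2r+1$ on the moduli space with varying determinant to the same question on $\su(r,0)$. The closest lower bound known to us comes from invariant theory: Derksen and Makam \cite{DM} show that the semi-invariants of sufficiently many $r\times r$ matrices need a generator of degree at least $r^2$, the analogue of level $r$.

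Our results fall short of a non-abelian Koizumi theorem. They give the lower bound only, and no surjectivity is proved here. We do show in Remark \ref{sharp} that $r/\sqrt2$ is precisely where the numerical obstruction to quadratic normality disappears. It is natural to ask whether $\Theta^m$ is normally generated as soon as its level is at least $r$. This would include $\Theta$ itself in the coprime case, about which our theorems say nothing.

Finally, strange duality turns generators into equations. Let $\mathcal U_k$ be the moduli space of semistable bundles of rank $k$ and degree $k\gbar$, with its canonical theta divisor $\Theta_k$.

\begin{theorem}\label{sing}
For $r$ sufficiently large, independently of the curve, and $2\leq k\leq\sqrt2\,r-1$, the strictly semistable locus of $\mathcal U_k$ is contained in a divisor of the linear system $|r\Theta_k|$.
\end{theorem}

The paper is organized as follows. In Section 2 we isolate the dominant terms of the Vafa-Intriligator sum and bound the others. In Section 3 we evaluate the dominant terms, prove Theorem \ref{asym}, and establish the inequalities for $\Phi$ that we need. Theorem \ref{gens} is proved in Section 4, Theorem \ref{jnormal} in Section 5, and Theorem \ref{sing} in the last section.

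\section{The Vafa-Intriligator sum}

In this section we compare $v(k)$ with the largest term of the sum which computes it.

\subsection{The Verlinde formula}
For a set $S$ of $r$ distinct $N^{\text{th}}$ roots of unity, put
$$J(S)=N^r\prod_{s\neq s'\in S}|s-s'|^{-1}=\prod_{s\in S,\;t\notin S}|s-t|.$$
The first product is over ordered pairs, and in the second $t$ runs over the other $N^{\text{th}}$ roots of unity. This is the absolute value of the function $J$ in \cite{MO1}, where $S$ labels a collection of torus fixed loci on the Quot scheme. We call $S$ an {\it arc} if it consists of consecutive roots. There are $N$ arcs, and the second product shows that $J(S)=W(r,k)$ for each of them.

Write $\Pi(S)$ for the product of the elements of $S$, and let $S_0$ be an arc. The Verlinde formula \cite{TUY}, \cite{F}, \cite{BL} states that
\begin{equation}\label{verlinde}
v(k)=\left(\frac rN\right)^g\sum_S\left(\frac{\Pi(S)}{\Pi(S_0)}\right)^{Nd/r}J(S)^{\gbar}.
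\end{equation}
The exponent $Nd/r$ is an integer because $k$ is a level. The phase in \eqref{verlinde} equals $1$ if $S$ is an arc, and it equals $1$ for all $S$ if $d=0$.

\subsection{The dominant terms}
Starting from an element of $S$, list the elements in cyclic order, and let $y_i$, for $i\in\mathbb Z/r$, be the number of roots of unity skipped between the $i^{\text{th}}$ element and the next. The vector $y$ is a lattice point of the simplex
$$\Sigma=\Big\{y\in\mathbb R^r:\; y_i\geq 0,\;\sum y_i=k\Big\}.$$
The vertices $ke_i$ correspond to arcs. We have
$$\log\prod_{s\neq s'\in S}|s-s'|=\sum_{i\in\mathbb Z/r}\;\sum_{m=1}^{r-1}\log\left(2\sin\frac{\pi(m+y_i+\cdots+y_{i+m-1})}{N}\right).$$
The right side is defined on all of $\Sigma$. Subtract its common value at the vertices, and call the result $H(y)$. Then
$$J(S)=W(r,k)\,e^{-H(y)}.$$
Since $\log\sin$ is concave on $(0,\pi)$, the function $H$ is concave. It vanishes at the vertices, so $H\geq 0$, and therefore $J(S)\leq W(r,k)$ for all $S$.

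Define
$$U(k)=\frac rN\,W(r,k),\qquad Z(k)=\frac{1}{N\,W(r,k)}\sum_S J(S)\geq 1.$$
The arcs contribute $r\,U(k)^{\gbar}$ to \eqref{verlinde}. For the other terms we use $J^{\gbar}\leq W^{\gbar-1}J$. This yields
\begin{equation}\label{sandwich}
(2-Z(k))\cdot r\,U(k)^{\gbar}\leq v(k)\leq Z(k)\cdot r\,U(k)^{\gbar},
\end{equation}
and moreover
\begin{equation}\label{lowerzero}
v(k)\geq r\,U(k)^{\gbar}\quad\text{if } d=0.
\end{equation}

\subsection{The remaining terms}
We now estimate $Z(k)$.

\begin{lemma}\label{zeta}
\begin{enumerate}
\item[(i)] If $k\leq\sqrt2\,r$, then $Z(k)\leq (7r/k)^{k-1}$.
\item[(ii)] We have $\log Z(k)\leq 10\max(r/k,\,k/r)$.
\item[(iii)] If $r\to\infty$ with $A^{-1}\leq k/r\leq A$, then $Z(k)\to 1$.
\end{enumerate}
\end{lemma}

{\it Proof.} Since $J(S)\leq W(r,k)$ and $k!\geq k^ke^{1-k}$, we have
$$Z(k)\leq\frac1N\binom Nk\leq\left(\frac{eN}{k}\right)^{k-1}.$$
This gives (i), as $e(1+\sqrt2)<7$.

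Passing to the complement of $S$ preserves $J$, so $Z$ is symmetric in $r$ and $k$. It equals $1$ if $\min(r,k)=1$. For (ii) and (iii) we may thus assume $2\leq r\leq k$.

We first compute $H$ on the edges of $\Sigma$. Let $\rho(i,j)\leq r/2$ denote the distance in $\mathbb Z/r$, and let $m=\rho(i,j)>0$. The point $y=(k-s)e_i+se_j$ describes two blocks of $m$ and $r-m$ consecutive points, pulled apart by $s$ steps. Only the distances between the two blocks depend on $s$, so
\begin{equation}\label{edge}
e^{H(y)/2}=\prod_{u=1}^{m}\prod_{u'=1}^{r-m}\frac{\sin\big(\pi(u+u'-1+s)/N\big)}{\sin\big(\pi(u+u'-1)/N\big)}.
\end{equation}

Take $s=k/2$. The involution $(u,u')\mapsto(m+1-u,\,r-m+1-u')$ sends $\ell=u+u'-1$ to $r-\ell$. Put $\theta=\pi(\ell-r/2)/N$ and $\beta=\pi r/(2N)\leq\pi/4$. The factors of \eqref{edge} for $\ell$ and $r-\ell$ have product
$$\frac{\cos^2\theta}{\sin(\beta+\theta)\sin(\beta-\theta)}=\frac{\cos^2\theta}{\sin^2\beta-\sin^2\theta}\geq\frac1{\sin^2\beta}\geq 2.$$
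Hence, at the midpoint of the edge,
$$H\left(\tfrac k2(e_i+e_j)\right)\geq m(r-m)\log 2\geq\frac{r\log 2}{2}\,\rho(i,j).$$

Every $y\in\Sigma$ is a convex combination of midpoints and vertices, namely
$$y=\sum_{i,j}\frac{y_iy_j}{k^2}\cdot\frac k2(e_i+e_j).$$
Setting $w(y)=\min_i\sum_j y_j\,\rho(i,j)$, concavity gives
\begin{equation}\label{decay}
e^{-H(y)}\leq q^{w(y)},\qquad q=2^{-r/(2k)}.
\end{equation}

A set $S$ with a marked element is the same as a root of unity together with a lattice point of $\Sigma$. Therefore $Z(k)=\frac1r\sum_y e^{-H(y)}$. By cyclic symmetry,
$$Z(k)-1\leq\sum_{y\in Y}e^{-H(y)},$$
where $Y$ is the set of lattice points, other than vertices, for which the minimum defining $w(y)$ is attained at $i=0$. Such a point is determined by the $y_j$ with $j\neq 0$. So the number of $y\in Y$ with $w(y)=w$ is at most the coefficient $p_w$ in
$$\sum_{w\geq0}p_wq^w=\prod_{m\geq1}(1-q^m)^{-2}.$$
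It follows from \eqref{decay} that
$$\log Z(k)\leq 2\sum_{n\geq1}\frac1{n(q^{-n}-1)}\leq\frac{\pi^2}{3\log(1/q)}=\frac{2\pi^2}{3\log2}\cdot\frac kr.$$
This proves (ii).

In (iii) we have $q\leq 2^{-1/(2A)}$, so the tails of $\sum p_wq^w$ are uniformly small. It remains to show that, for fixed $w$, $H(y)\to\infty$ uniformly over the $y\in Y$ with $w(y)=w$. Let $s=\sum_{j\neq0}y_j$, so that $1\leq s\leq w$. Then $y$ is a convex combination of points $(k-s)e_0+se_j$ with $1\leq m=\rho(0,j)\leq w$. By concavity it is enough to treat these points. For them, \eqref{edge} telescopes to
$$\prod_{u=1}^m\prod_{l=0}^{s-1}\frac{\sin\big(\pi(r-m+u+l)/N\big)}{\sin\big(\pi(u+l)/N\big)}.$$
The numerators are bounded away from zero for large $r$, because $1/(1+A)\leq r/N\leq 1/2$. The denominators tend to zero. This proves (iii).

\section{The free energy}

\subsection{Evaluation of the dominant term}
We replace the sum defining $\log W$ by an integral.

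\begin{lemma}\label{hook}
There is an absolute constant $C_0$ such that
$$0\leq\log W(r,k)-\Phi(r,k)\leq C_0\log\big(2\min(r,k)\big).$$
\end{lemma}

{\it Proof.} Let $f(x)=\log(2\sin(\pi x/N))$. Integrating the Fourier series $f(x)=-\sum_{n\geq 1}\frac1n\cos(2\pi nx/N)$ gives
$$\int_0^r\int_0^k f(x+x')\,dx'\,dx=\Phi(r,k).$$
Cut the rectangle into unit squares. The square in position $(i,j)$ contributes $f(\ell)$ to $\log W$, where $\ell=i+j-1$. It contributes $\int_0^1(1-u)\big(f(\ell+u)+f(\ell-u)\big)\,du$ to the integral. The difference is
$$e_\ell=-\int_0^1(1-u)\log\left(1-\frac{\sin^2(\pi u/N)}{\sin^2(\pi\ell/N)}\right)du\geq0.$$

Let $\ell'=\min(\ell,N-\ell)$. If $\ell'\geq2$, the ratio of sines is at most $\pi/(2\ell')\leq\pi/4$. If $\ell'=1$, it is at most $\sin(\pi u/2)$, since $\sin(ux)/\sin x$ increases on $(0,\pi/2]$. In both cases $e_\ell=O(1/\ell'^2)$. There are $\min(\ell',r,k)$ squares with a given $\ell$, and summing over $\ell$ proves the lemma.\\

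Theorem \ref{asym} now follows from \eqref{sandwich}, Lemma \ref{zeta}(iii) and Lemma \ref{hook}. We also record that
\begin{equation}\label{logU}
\log U(k)=\Phi(r,k)+O(\log 2k)\qquad\text{for } 1\leq k\leq\sqrt2\,r,
\end{equation}
with an absolute implied constant.

\subsection{The shape of $\Phi$}
Write $\Phi(r,k)=r^2\varphi(k/r)$. Explicitly,
$$\varphi(x)=\frac{G(t)}{t^2},\qquad t=\frac1{1+x},\qquad G(t)=\frac1{\pi^2}\sum_{n\geq1}\frac{\sin^2\pi nt}{n^3}.$$
Both $G$ and $G'$ vanish at $0$ and $1$, and $G''(t)=-2\log(2\sin\pi t)$. Since $dt/dx=-t^2$,
\begin{equation}\label{derivs}
\varphi'=\frac{2G}t-G',\qquad\varphi''=2G-2tG'+t^2G'',\qquad\varphi'''=2\pi t^4\cot\pi t.
\end{equation}
Thus $\varphi$ is $C^1$ on $[0,\infty)$ with $\varphi(0)=\varphi'(0)=0$. Both $\varphi'$ and $\varphi''$ tend to $0$ at infinity, and
\begin{equation}\label{small}
\varphi''(x)=2\log(1/x)+O(1)\qquad\text{for } 0<x\leq1.
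\end{equation}
Let $\psi(x)=\varphi(x)/x$. The symmetry of $\Phi$ says that $\psi(x)=\psi(1/x)$.

\begin{lemma}\label{shape}
\begin{enumerate}
\item[(i)] We have $\varphi'>0$ on $(0,\infty)$.
\item[(ii)] We have $\psi'>0$ on $(0,1)$ and $\psi'<0$ on $(1,\infty)$.
\item[(iii)] The function $\varphi'''$ is strictly increasing on $(0,\sqrt2\,]$.
\end{enumerate}
\end{lemma}

{\it Proof.} By \eqref{derivs}, $\varphi''$ decreases from $+\infty$ on $(0,1)$ and increases to $0$ on $(1,\infty)$. It therefore changes sign exactly once, from positive to negative. Since $\varphi'$ vanishes at $0$ and at infinity, (i) follows.

The function $x^2\psi'=x\varphi'-\varphi$ vanishes at $0$ and has derivative $x\varphi''$. It is positive at first, and has at most one positive zero, beyond which it is negative. The symmetry of $\psi$ places this zero at $x=1$, proving (ii).

For (iii), note that $2/5<\sqrt2-1\leq t<1$ and
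$$\frac d{dt}\left(t^4\cot\pi t\right)=\frac{t^3\,(2\sin2\pi t-\pi t)}{\sin^2\pi t}.$$
This is clearly negative for $t\geq1/2$. It is also negative for $2/5<t<1/2$, where $2\sin2\pi t\leq2\pi(1-2t)<\pi t$. As $t$ decreases with $x$, we are done.

\subsection{Superadditivity}
For $0<\kappa\leq\sqrt2$ and $0\leq x\leq\kappa/2$, set
$$\delta_\kappa(x)=\varphi(\kappa)-\varphi(x)-\varphi(\kappa-x).$$

\begin{lemma}\label{super}
For each $\epsilon>0$ there is $\gamma_1>0$ such that, for all $\kappa\in[\epsilon,\sqrt2\,]$,
$$\delta_\kappa(x)\geq\gamma_1x\ \text{ on }[0,\kappa/4],\qquad\delta_\kappa(x)\geq\gamma_1(\sqrt2-\kappa)\ \text{ on }[\kappa/4,\kappa/2].$$
\end{lemma}

{\it Proof.} We begin at the midpoint, where
$$\delta_\kappa(\kappa/2)=\kappa\big(\psi(\kappa)-\psi(\kappa/2)\big).$$
If $\kappa<\sqrt2$, then $\kappa/2<\kappa<2/\kappa$, so this is positive by Lemma \ref{shape}(ii) and the symmetry of $\psi$. At $\kappa=\sqrt2$ the difference $\psi(\kappa)-\psi(\kappa/2)$ vanishes, with derivative $\psi'(\sqrt2)-\frac12\psi'(1/\sqrt2)<0$. Consequently, for some $\gamma_2>0$,
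\begin{equation}\label{mid}
\delta_\kappa(\kappa/2)\geq\gamma_2(\sqrt2-\kappa)\qquad\text{for }\kappa\in[\epsilon,\sqrt2\,].
\end{equation}

Next, $\delta_\kappa(0)=0$ and $\delta_\kappa'(\kappa/2)=0$. We interpolate $\delta_\kappa$ by a quadratic, simply at $0$ and doubly at $\kappa/2$. For $0<x<\kappa/2$, the remainder formula provides $\xi\in(0,\kappa/2)$ with
$$\delta_\kappa(x)=\frac{4x(\kappa-x)}{\kappa^2}\,\delta_\kappa(\kappa/2)+\frac{\delta_\kappa'''(\xi)}6\,x\left(x-\frac\kappa2\right)^2.$$
By Lemma \ref{shape}(iii), $\delta_\kappa'''(\xi)=\varphi'''(\kappa-\xi)-\varphi'''(\xi)>0$. Together with \eqref{mid}, this gives the second inequality.

It also shows that $\delta_\kappa(x)>0$ for $0<x\leq\kappa/4$. The ratio $\delta_\kappa(x)/x$ extends continuously to $x=0$, with value $\varphi'(\kappa)>0$. The first inequality follows by compactness.

\section{Generators of the theta ring}

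In this section we prove Theorem \ref{gens}. Clearly
\begin{equation}\label{count}
\frac{\dim R_k^{\dec}}{\dim R_k}\leq\sum\frac{v(a)\,v(b)}{v(k)},
\end{equation}
the sum being over the pairs of levels $1\leq a\leq b$ with $a+b=k$. It has fewer than $k$ terms. For such a pair, put
$$D=\Phi(r,k)-\Phi(r,a)-\Phi(r,b)=r^2\,\delta_{k/r}(a/r),\qquad X=\log\frac{U(k)}{U(a)\,U(b)}.$$
By \eqref{logU}, $X=D+O(\log2k)$.\\

{\it Proof of part (i).} All constants may depend on $\epsilon$, but not on $g$ or $d$. Since $a/r\geq1/r$ and $\sqrt2-k/r\geq1/r$, both cases of Lemma \ref{super} give $D\geq\gamma_1r$. Hence
$$X\geq\gamma_1r-O(\log r).$$
By Lemma \ref{zeta}(iii), $Z(k)\leq3/2$ and $Z(b)\leq3/2$ once $r$ is large. The level $a<r$ may be small, but parts (i) and (ii) of the same lemma give
$$\log Z(a)\leq\min\big(a\log 7r,\;10r/a\big)\leq\sqrt{10\,r\log7r}.$$
Now \eqref{sandwich} implies
$$\frac{v(a)\,v(b)}{v(k)}\leq 3r\,Z(a)\,e^{-\gbar X}.$$
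The factor $3rk\,Z(a)$ is $e^{o(r)}$, and $\gbar\geq1$. For large $r$, the sum \eqref{count} is therefore at most $e^{-\gamma_1\gbar r/2}$.\\

{\it Proof of part (ii).} Let $d=0$. Level $1$ is clear, since $R_1\neq0$. In view of part (i), it suffices to find an absolute $\epsilon_0>0$ such that the sum \eqref{count} is less than $1$ for $2\leq k\leq\epsilon_0r$.

Set $\lambda=\log(r/k)$, which we may assume to be large. Below, the $C_i$ are absolute constants. Using \eqref{small} and $ab\geq k-1$,
$$D=\int_0^a\int_0^b\varphi''\left(\frac{x+x'}r\right)dx'\,dx\geq(k-1)(2\lambda-C_1).$$
Thus $X\geq(k-1)(2\lambda-C_2)>0$. On the other hand, Lemma \ref{zeta}(i) gives
\begin{align*}
\log\big(r\,Z(a)\,Z(b)\big)&\leq\lambda+\log k+(k-2)\lambda+a\log\frac{7k}a+b\log\frac{7k}b\\
&\leq(k-1)(\lambda+C_3).
\end{align*}
Combining \eqref{sandwich} and \eqref{lowerzero}, we find
$$\frac{v(a)\,v(b)}{v(k)}\leq r\,Z(a)\,Z(b)\,e^{-\gbar X}\leq e^{-(k-1)(\lambda-C_2-C_3)}.$$
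If $\lambda\geq C_2+C_3+1$, the sum \eqref{count} is at most $ke^{1-k}<1$. This completes the proof of Theorem \ref{gens}.

\begin{remark}\label{sharp}
The constant $1/\sqrt2$ cannot be improved by comparing $\mathrm{Sym}^2R_k$ with $R_{2k}$. Let $r/\sqrt2+1\leq k\leq Ar$ and $x=k/r$. Then
$$2\,\Phi(r,k)-\Phi(r,2k)=2rk\,\big(\psi(x)-\psi(2x)\big).$$
The difference $\psi(x)-\psi(2x)$ has a simple zero at $1/\sqrt2$ and is positive beyond it. So the right side is at least a positive multiple of $r$. By Theorem \ref{asym}, $\dim\mathrm{Sym}^2R_k>\dim R_{2k}$ for large $r$.

In the coprime case, where $\Theta$ has level $r$, the margin is narrow:
$$2\,\Phi(r,r)=7\cdot\frac{\zeta(3)}{\pi^2}\,r^2,\qquad\Phi(r,2r)=\frac{13}2\cdot\frac{\zeta(3)}{\pi^2}\,r^2.$$
\end{remark}

\section{Other multiplication maps}

We now consider products of $j$ sections of the same level, with $d=0$.\\

{\it Proof of Theorem \ref{jnormal}.} We show that $v(jk)>v(k)^j$. Put $\lambda=\log(r/k)$ and $x=(k+c)/r$. The hypotheses give
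$$x\leq\frac1{\sqrt2},\qquad\lambda\geq\log\sqrt2,\qquad x\leq\frac{2k}r\leq\frac{jk}r\leq\frac1x.$$

By Lemma \ref{zeta}(i), $\log(r\,Z(k))=O(k\lambda)$. So \eqref{sandwich} and \eqref{logU} provide an absolute constant $C_4$ with
\begin{equation}\label{up}
\log v(k)\leq\gbar\,\big(\Phi(r,k)+C_4k\lambda\big).
\end{equation}
From \eqref{lowerzero}, Lemma \ref{hook}, and the inequality $\log(1+jk/r)\leq j$, we get
\begin{equation}\label{down}
\log v(jk)\geq\gbar\,\big(\Phi(r,jk)-j\big).
\end{equation}

Equation \eqref{small} shows that, for $0<z\leq 1$,
$$\psi'(z)=z^{-2}\int_0^zs\,\varphi''(s)\,ds=\log(1/z)+O(1).$$
Since $\psi'$ is continuous and positive on $(0,1)$, there is an absolute $\gamma_0>0$ with $\psi'(z)\geq\gamma_0\log(2/z)$ on $(0,1/\sqrt2\,]$. In particular $\psi'\geq\gamma_0\lambda$ on $[k/r,x]$. As $jk/r$ lies between $x$ and $1/x$, Lemma \ref{shape}(ii) and the symmetry of $\psi$ yield
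$$\psi(jk/r)\geq\psi(x)\geq\psi(k/r)+\gamma_0\lambda c/r.$$
Multiplying by $jkr$, we obtain
$$\Phi(r,jk)\geq j\,\Phi(r,k)+\gamma_0c\,jk\lambda.$$
Together with \eqref{up} and \eqref{down}, this gives
$$\log v(jk)-j\log v(k)\geq\gbar\,j\,\big((\gamma_0c-C_4)\,k\lambda-1\big).$$
The right side is positive when $c$ is a large enough absolute constant, as desired.

\section{An Application to the Strictly Semistable Locus}

We deduce Theorem \ref{sing} from Theorem \ref{gens}. Let $d=0$. The locus of pairs $(E,F)$ with $H^0(E\otimes F)\neq0$ is cut out by a determinantal section $\theta$ of
$$\Theta^k\boxtimes\mathcal O(r\Theta_k)\quad\text{on}\quad\su(r,0)\times\mathcal U_k.$$
The strange duality theorem \cite{MO3} asserts that, for every curve and all $r$ and $k$, the induced map
$$\mathsf D:R_k^{\vee}\to H^0(\mathcal U_k,\mathcal O(r\Theta_k))$$
is an isomorphism.

For $F\in\mathcal U_k$, let $\theta_F\in R_k$ be the restriction of $\theta$ to $\su(r,0)\times\{F\}$. It is defined up to a nonzero scalar. The section $\mathsf D(\xi)$ vanishes at $F$ if and only if $\xi(\theta_F)=0$. Since $\mathsf D$ is injective, the $\theta_F$ span $R_k$, and likewise in every other level.

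Determinants are multiplicative in direct sums, so $\theta_{F\oplus F'}$ is a nonzero multiple of $\theta_F\cdot\theta_{F'}$. Hence $R_k^{\dec}$ is spanned by the sections $\theta_{F\oplus F'}$, with $F\in\mathcal U_a$, $F'\in\mathcal U_{k-a}$ and $0<a<k$. These direct sums represent exactly the strictly semistable points of $\mathcal U_k$. Writing $\mathcal I$ for the ideal of that locus, with its reduced structure, we conclude that $\mathsf D$ restricts to an isomorphism
$$\big(R_k/R_k^{\dec}\big)^{\vee}\cong H^0(\mathcal U_k,\mathcal I\otimes\mathcal O(r\Theta_k)).$$

By Theorem \ref{gens}(ii), the left side is nonzero for large $r$ and $k\leq\sqrt2\,r-1$. This proves Theorem \ref{sing}. If in addition $k\geq\epsilon r$, part (i) shows that the sections vanishing on the strictly semistable locus have codimension at most $e^{-\gamma\gbar r}\,h^0(\mathcal U_k,\mathcal O(r\Theta_k))$.

\end{document}
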